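\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ul}{\underline}
\newcommand{\vep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$n$-level densities and non-vanishing in degree five]{The $n$-level densities of quadratic twists and non-vanishing in degree five}
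\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Generalized Riemann Hypothesis and the Ramanujan conjecture. We show that for every self-dual cuspidal representation of $\GL_5$ over $\Q$, a positive proportion of the quadratic twists do not vanish at the central point. In this degree the first moment is out of reach and the one-level density gives no non-vanishing. The proof uses the higher $n$-level densities. For self-dual forms on $\GL_m$ we show that these agree with random matrix theory for all $n$ in the range $\sum_{i=1}^n|u_i|<2/m$, which is twice Rubinstein's. We also show by explicit examples that five is the last degree in which densities in this range imply non-vanishing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under the Generalized Riemann Hypothesis (GRH) the zeros of an $L$-function are points on a line, and many arithmetic questions turn on the few that lie closest to the central point. The most basic question is whether the central point is itself a zero. If $\pi$ is a self-dual cuspidal representation of $\GL_m$, one expects $L(1/2,\pi\otimes\chi)\neq0$ for almost all quadratic characters $\chi$ for which the functional equation has sign $+1$. Non-vanishing theorems for these twists are known for $m=1$ \cite{Sou}, $m=2$ \cite{FH} and $m=3$ \cite{BFH,HK}. They rest on computing the mean of the central values. For characters of conductor about $X$, the central value is a sum of length $X^{m/2}$, and the known orthogonality of quadratic characters stops at length $X^2$, even on GRH. Thus $m=4$ is at the edge of this approach and $m=5$ is well outside it.

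A second approach is to study the zeros statistically and compare them with eigenvalues of random matrices. Let $\pi$ be a self-dual cuspidal automorphic representation of $\GL_m(\mathbb{A}_\Q)$ of conductor $q$, with $m\ge2$. Our arithmetic results are proved under the following hypothesis.
\begin{quote}
(H) \ $\pi$ is tempered at every place (the Ramanujan conjecture), and GRH holds for $L(s,\pi\otimes\chi)$ for every real primitive Dirichlet character $\chi$.
\end{quote}
We call $\pi$ \emph{orthogonal}, and put $\kappa=1$, if $L(s,\pi,\Sym^2)$ has a pole at $s=1$. Otherwise $\pi$ is \emph{symplectic}, $m$ is even, and we put $\kappa=-1$.

Let $\mathcal D$ be the set of square-free $d>0$ in a fixed coset of the squares in $(\Z/8q\Z)^\times$, and let $\chi_{8d}=\left(\frac{8d}{\cdot}\right)$. The sign of the functional equation of $L(s,\pi\otimes\chi_{8d})$ is constant on $\mathcal D$, and it is $+1$ when $\pi$ is orthogonal \cite[Theorem 1.5.3]{Art}. Fix a smooth $W\ge0$, not identically zero, with compact support in $(0,\infty)$, and write
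\[
\av{F}\ :=\ \sum_{d\in\mathcal D}W(d/X)F(d)\Big/\sum_{d\in\mathcal D}W(d/X).
\]
Index the ordinates of the zeros, with multiplicity, so that $\gamma_d^{(-j)}=-\gamma_d^{(j)}$. The index $0$ is used only when the sign is $-1$. With $R=X^m$, the $n$-level density is
\begin{equation}\label{eq:nlevel}
D^{(n)}(f_1,\dots,f_n)\ :=\ \Bigg\langle\sum_{\substack{j_1,\dots,j_n\\ j_i\ne\pm j_k}}\ \prod_{i=1}^nf_i\Big(\frac{\log R}{2\pi}\gamma_d^{(j_i)}\Big)\Bigg\rangle .
\end{equation}
Here the $f_i$ are \emph{test functions}, by which we mean real, even Schwartz functions with $\widehat f_i$ compactly supported. We always write $[-\sigma_i,\sigma_i]$ for an interval containing the support of $\widehat f_i$. The Density Conjecture of Katz and Sarnak \cite{KaSa} predicts that as $X\to\infty$, \eqref{eq:nlevel} tends to the corresponding limit for eigenvalues near $1$ of a classical group of large size. The group is $\USp$ if $\pi$ is orthogonal. If $\pi$ is symplectic, it is $\SO(\text{even})$ or $\SO(\text{odd})$ according to the sign.

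Rubinstein \cite{Rub} computed the $n$-level densities of quadratic twists for $\sum\sigma_i<1/m$. For quadratic Dirichlet $L$-functions, the range was doubled on GRH by \"Ozl\"uk and Snyder \cite{OS} for $n=1$, by Gao \cite{Gao} for $n\le3$, by Levinson and Miller \cite{LM} for $n\le7$, and by Entin, Roditty-Gershon and Rudnick \cite{ERR} for all $n$ (see also \cite{MS}). For general $m$, Gao and Zhao \cite{GZ} doubled the range for $n=1$.

The main reason to want large support is non-vanishing. The one-level density with $\sigma_1<2/m$ bounds the average order of vanishing by $(m-\kappa)/2$. For orthogonal $\pi$ the order is even, so a proportion at least $(5-m)/4$ of the twists do not vanish. When $m=5$ this allows every twist to have a double zero. The higher densities have been used to bound how often the order of vanishing is large \cite{HM,LiM,Coh}, but those bounds say nothing about order zero. Our main result uses them to settle the case $m=5$, where, as far as we know, the existence of a single non-vanishing twist was open in general even under (H).

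\begin{theorem}\label{thm:main}
Let $\pi$ be a self-dual cuspidal automorphic representation of $\GL_5(\mathbb{A}_\Q)$ of conductor $q$ satisfying {\rm(H)}. Among the square-free $d>0$ coprime to $2q$, those with $L(1/2,\pi\otimes\chi_{8d})\neq0$ have lower density at least $1/86$.
\end{theorem}

For example, $\pi$ may be the symmetric fourth power of an elliptic curve over $\Q$ without complex multiplication. This is automorphic and cuspidal \cite{Kim,KiSh} and tempered, so in that case only GRH is assumed. The arithmetic input is the following extension of the results above.

\begin{theorem}\label{thm:density}
Let $m\ge2$ and assume {\rm(H)}. For every $n$, the Density Conjecture holds for the family $\{L(s,\pi\otimes\chi_{8d}):d\in\mathcal D\}$ and all test functions with $\sum_{i=1}^n\sigma_i<2/m$.
\end{theorem}

Theorem \ref{thm:main} needs only $n\le4$, so one might hope that larger $n$ would reach larger $m$. It does not. Say that a sequence of random matrices in classical groups of growing size \emph{imitates Haar measure to support $\sigma$} if its $n$-level densities equal those of Haar measure, for every $n$, whenever $\sum\sigma_i<\sigma$.

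\begin{theorem}\label{thm:limits}
There are sequences of random matrices imitating Haar measure
\begin{enumerate}
\item to support $1/3$ in $\USp$, which always have $1$ as an eigenvalue, and to support $1/3$ in $\SO(\text{\rm odd})$, which always have $1$ as an eigenvalue of multiplicity at least three;
\item to support $1/2$ in $\SO(\text{\rm even})$, which always have $1$ as an eigenvalue;
\item to support $1$ in $\SO(\text{\rm even})\times\SO(\text{\rm even})$, for the joint densities, such that at least one of the two matrices always has $1$ as an eigenvalue;
\item to support $2$ in $\USp$, which have $1$ as an eigenvalue with probability tending to $1/27$.
\end{enumerate}
\end{theorem}

Together these results determine exactly when the sign and the densities of Theorem \ref{thm:density} force a positive proportion of twists to have the least order of vanishing that the sign permits.
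\begin{center}
\begin{tabular}{llcc}
type of $\pi$ & sign & forced & not forced\\ \hline
orthogonal & $+1$ & $m\le5$ & $m\ge6$\\
symplectic & $-1$ & $m\le4$ & $m\ge6$\\
symplectic & $+1$ & $m=2$ & $m\ge4$
\end{tabular}
\end{center}
By part (3), joint densities in this range cannot give simultaneous non-vanishing of the twists of two modular forms (see \cite{Dia} for that problem). By part (4), the densities of quadratic Dirichlet $L$-functions found in \cite{Gao,LM,ERR} cannot by themselves give a proportion of non-vanishing above $26/27$.

The proof of Theorem \ref{thm:main} has four steps.
\begin{enumerate}
\item The explicit formula and a sieve over set partitions reduce the $n$-level densities to sums over tuples of distinct primes.
\item The functional equation in the variable $d$, followed by GRH for the dual twists, shows that these sums have mean $o(1)$. This gives Theorem \ref{thm:density}.
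\item If almost all twists vanished when $m=5$, the one-level bound would be an equality. The scaled zeros would then have to lie on the lattice $\frac52\Z$.
\item On that lattice a certain linear statistic is constant, whereas the two-level density shows that it fluctuates. The three- and four-level densities make this contradiction quantitative.
\end{enumerate}

\begin{rmk}
We do not go beyond prime sums of length $X^2$. In particular the Density Conjecture for quadratic Dirichlet $L$-functions outside the range of \cite{ERR} remains open. The recently announced proof of GRH for Dirichlet $L$-functions (see \cite{Ban}) does not cover (H), and we do not use it.

The use of the functional equation in step (2) follows \cite{GZ}. Correlating a count of zeros with a Dirichlet polynomial, as in step (4), goes back to Montgomery and Odlyzko \cite{MO}. Part (4) of Theorem \ref{thm:limits} adapts the discrete ensembles of Lagarias and Rodgers \cite{LR} and Tao \cite{Tao} to the symplectic group.
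\end{rmk}

In \S\ref{sec:prelim} we set up the combinatorics and the random matrix side, and explain the obstruction in degree five. We prove Theorem \ref{thm:density} in \S\ref{sec:density}, Theorem \ref{thm:main} in \S\ref{sec:nonvanishing} and Theorem \ref{thm:limits} in \S\ref{sec:limits}. We end with some questions in \S\ref{sec:concluding}.

\section{Preliminaries}\label{sec:prelim}

We write $\widehat f(u)=\int_\R f(x)e^{-2\pi ixu}\,dx$, and for test functions $f,g$ we put
\begin{equation}\label{eq:MV}
M(f)\ =\ \widehat f(0)-\frac\kappa2f(0),\qquad V(f,g)\ =\ 2\int_\R|u|\,\widehat f(u)\widehat g(u)\,du .
\end{equation}
Implied constants may depend on $\pi$, $W$, the test functions and $\vep$.

\subsection{Set partitions}

Let $\Pi(I)$ be the set of partitions of a finite set $I$. For $\ul F\in\Pi(I)$ put $\mu(\ul F)=\prod_{B\in\ul F}(-1)^{|B|-1}(|B|-1)!$. M\"obius inversion on $\Pi(I)$ gives, for any absolutely summable functions $x_i$ on a countable set,
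\begin{equation}\label{eq:sieve}
\sum_{(t_i)_{i\in I}\ \text{distinct}}\ \prod_{i\in I}x_i(t_i)\ =\ \sum_{\ul F\in\Pi(I)}\mu(\ul F)\prod_{B\in\ul F}\Big(\sum_t\prod_{i\in B}x_i(t)\Big).
\end{equation}
We apply this first to zeros and later to primes. Define the linear statistic
\[
Z_d(f)\ =\ \sum_jf\Big(\frac{\log R}{2\pi}\gamma_d^{(j)}\Big).
\]
Letting $t$ run over the classes $\{j,-j\}$, we see that the sum averaged in \eqref{eq:nlevel} equals
\begin{equation}\label{eq:leveltomoment}
\sum_{\ul F\in\Pi(\{1,\dots,n\})}\mu(\ul F)\prod_{B\in\ul F}\Big(2^{|B|-1}Z_d(f_B)-\iota\,(2^{|B|-1}-1)f_B(0)\Big).
\end{equation}
Here $f_B=\prod_{i\in B}f_i$, and $\iota$ is $0$ for sign $+1$ and $1$ for sign $-1$. The transform $\widehat f_B$ is supported in $|u|\le\sum_{i\in B}\sigma_i$. The same formula holds for eigenvalues of matrices. So to compare $n$-level densities in a range $\sum\sigma_i<\sigma$, it is enough to compare the joint moments of linear statistics in that range.

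\begin{definition}
A sequence of random measures $Z$ on $\R$ is \emph{Gaussian to support $\sigma$} if for all $n$ and all test functions with $\sum_{i=1}^n\sigma_i<\sigma$, the mean of $\prod_iZ(f_i)$ tends to $\E\prod_i(M(f_i)+\xi_i)$. Here $(\xi_i)$ is a centered Gaussian vector with covariances $V(f_i,f_j)$.
\end{definition}

To recognize Gaussian moments we use the Wick polynomials
\begin{equation}\label{eq:wick}
H_I(y)\ =\ \sum_{\ul F}\ \prod_{\{i,j\}\in\ul F}\big(-V(f_i,f_j)\big)\prod_{\{i\}\in\ul F}y_i ,
\end{equation}
where $\ul F$ runs over the partitions of $I$ into blocks of size one or two.

\begin{lemma}\label{lem:wick}
Suppose a sequence of random vectors $y\in\R^n$ satisfies $\E H_I(y)\to0$ for every non-empty $I\subseteq\{1,\dots,n\}$. Then $\E\prod_{i\in I}y_i\to\E\prod_{i\in I}\xi_i$ for every such $I$.
\end{lemma}

\begin{proof}
$H_I(y)$ is the coefficient of $\prod_{i\in I}t_i$ in $\exp\big(\sum_it_iy_i-\frac12\sum_{i,j}t_it_jV(f_i,f_j)\big)$. At $y=\xi$ this exponential has mean $1$, so $\E H_I(\xi)=0$ for non-empty $I$. Since $H_I(y)-\prod_{i\in I}y_i$ is a linear combination of the products $\prod_{i\in J}y_i$ with $J\subsetneq I$, the lemma follows by induction on $|I|$.
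\end{proof}

\subsection{The random matrix side}

Let $A$ be an orthogonal or unitary symplectic matrix of size $K$, with eigenvalues $e^{i\theta_1},\dots,e^{i\theta_K}$. By Poisson summation its linear statistics are
\begin{equation}\label{eq:matrixstat}
Z_A(f)\ :=\ \sum_{k=1}^K\sum_{l\in\Z}f\Big(\frac K{2\pi}(\theta_k+2\pi l)\Big)\ =\ \widehat f(0)+\frac2K\sum_{j\ge1}\widehat f\Big(\frac jK\Big)\tr A^j .
\end{equation}
A \emph{trace monomial of degree $k$} is a function $\tau(A)=\prod_i\tr A^{j_i}$ with $j_i\ge1$ and $\sum j_i=k$. By \eqref{eq:matrixstat}, $\prod_iZ_A(f_i)$ is a linear combination of trace monomials of degree at most $K\sum\sigma_i$. We quote the theorem of Diaconis and Shahshahani \cite{DS}, in the ranges proved by Hughes and Rudnick \cite{HR} and Stolz \cite{Sto}.

\begin{lemma}\label{lem:DS}
Let $\zeta_1,\zeta_2,\dots$ be independent standard real Gaussians, and let $\eta_j$ be $1$ for even $j$ and $0$ for odd $j$. The Haar mean of a trace monomial $\prod_i\tr A^{j_i}$ of degree $k$ is
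\[
\E\prod_i\big(\sqrt{j_i}\,\zeta_{j_i}-\kappa\eta_{j_i}\big)
\]
in each of the following cases: on $\USp(K)$ with $k\le K$ and $\kappa=1$; on $\SO(K)$ with $k<K$ and $\kappa=-1$; and on $\Or(K)$ with $k\le2K$ and $\kappa=-1$.
\end{lemma}

This value does not depend on $K$, and it is zero when $k$ is odd. Inserting it in \eqref{eq:matrixstat} and passing from Riemann sums to integrals, we see that Haar measure on $\USp(K)$ or $\SO(K)$ is Gaussian to support $1$. Since $2/m\le1$, Theorem \ref{thm:density} follows from \eqref{eq:leveltomoment} and the next statement, which we prove in \S\ref{sec:density}.

\begin{proposition}\label{prop:gaussian}
Let $m\ge2$ and assume {\rm(H)}. As $X\to\infty$, $Z_d$ is Gaussian to support $2/m$.
\end{proposition}

\subsection{The obstruction in degree five}\label{sec:obstruction}

Let $r_d$ be the order of vanishing of $L(s,\pi\otimes\chi_{8d})$ at $s=1/2$. If $h$ is a test function with $h(0)=1$, then $r_d\le Z_d(h^2)$. As in \cite{ILS}, take $\widehat h$ supported in $(-1/m,1/m)$ and let it approach the constant $m/2$ on that interval. The case $n=1$ of Proposition \ref{prop:gaussian} gives
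\begin{equation}\label{eq:onelevel}
\limsup_{X\to\infty}\av{r_d}\ \le\ \frac{m-\kappa}2 .
\end{equation}
This accounts for every entry in the ``forced'' column of the table, except $m=5$.

For $m=5$ the right side of \eqref{eq:onelevel} is $2$. The following informal argument, made rigorous in \S\ref{sec:nonvanishing}, shows why the twists still cannot all vanish. The extremal function is $h(x)=\sin(2\pi x/5)/(2\pi x/5)$. If $r_d\ge2$ for all $d$, then the central double zero accounts for the whole mean of $Z_d(h^2)$, so every other scaled zero must be a zero of $h$. Hence $Z_d(gh)=2$ for every test function $g$ with $g(0)=1$. But if $\widehat g$ is supported in $(-1/10,1/10)$, the pair $(gh,g)$ has total support less than $2/5$. The covariance of $Z_d(gh)$ and $Z_d(g)$ then tends to $V(gh,g)$, which is positive when $\widehat g\ge0$.

\section{The $n$-level densities}\label{sec:density}

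In this section we prove Proposition \ref{prop:gaussian}. We assume (H) throughout, and all $o(1)$ terms are uniform for $d\asymp X$.

\subsection{Reducing to sums over primes}

For $p\nmid q$ let $a(p^k)$ be the sum of the $k$th powers of the Satake parameters of $\pi_p$. It is real, and $|a(p^k)|\le m$. We need two standard facts.

First, for a real Dirichlet character $\chi$ modulo $r$, not necessarily primitive, and $x\ge2$,
\begin{equation}\label{eq:grh}
\sum_{p\le x,\ p\nmid2q}a(p)\chi(p)\log p\ \ll\ x^{1/2}\log^2(rx).
\end{equation}
This is \cite[Theorem 5.15]{IK} for the twist of $\pi$ by the primitive character inducing $\chi$. There is no main term, even for principal $\chi$, because $m\ge2$ and $\pi$ is cuspidal. Prime powers and primes dividing $2qr$ are absorbed in the error.

Second,
\begin{equation}\label{eq:mertens}
\sum_{p\le x,\ p\nmid 2q}\frac{a(p)^2\log p}p\ \sim\ \log x,\qquad\sum_{p\le x,\ p\nmid 2q}\frac{a(p^2)\log p}p\ \sim\ \kappa\log x .
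\end{equation}
Indeed, the partial symmetric and exterior square $L$-functions are meromorphic and do not vanish at $s=1$ \cite{Sha}, and their product has a simple pole there \cite{JS}. Their coefficients at $p$ are $(a(p)^2\pm a(p^2))/2$. Taking logarithmic derivatives, we find as $t\to0^+$ that
\[
\sum_{p\nmid 2q}\frac{a(p)^2\log p}{p^{1+t}}\ \sim\ \frac1t,\qquad\sum_{p\nmid 2q}\frac{(a(p^2)+m)\log p}{p^{1+t}}\ \sim\ \frac{\kappa+m}t .
\]
The terms are non-negative, so Karamata's Tauberian theorem and Mertens' estimate give \eqref{eq:mertens}.

For a test function $f$ and $p\nmid2q$, put
\[
c_f(p)\ =\ -\frac{2a(p)\log p}{\log R}\,\widehat f\Big(\frac{\log p}{\log R}\Big),\qquad P_d(f)\ =\ \sum_{p\nmid2q}\frac{c_f(p)\chi_{8d}(p)}{\sqrt p}.
\]
Note that $c_f(p)\ll1$.

\begin{lemma}\label{lem:explicit}
For $d\in\mathcal D$ with $d\asymp X$ and test functions $f,g$,
\begin{align}
Z_d(f)\ &=\ M(f)+P_d(f)+o(1),\label{eq:explicit}\\
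\sum_{p\nmid2q}\frac{c_f(p)c_g(p)\chi_{8d}(p)^2}p\ &=\ V(f,g)+o(1).\label{eq:pairs}
\end{align}
\end{lemma}

\begin{proof}
The conductor of $\pi\otimes\chi_{8d}$ is $\asymp R$, and its local components at $\infty$ and at the primes dividing $2q$ do not depend on $d\in\mathcal D$. In the explicit formula \cite[Theorem 5.12]{IK}, these places and the prime powers $p^k$ with $k\ge3$ therefore contribute $O(1/\log R)$. This leaves
\[
Z_d(f)\ =\ \widehat f(0)+P_d(f)-\frac2{\log R}\sum_{p\nmid2qd}\frac{a(p^2)\log p}p\,\widehat f\Big(\frac{2\log p}{\log R}\Big)+O\Big(\frac1{\log R}\Big).
\]
Since $\sum_{p\mid d}(\log p)/p\ll\log\log X$, we may include the primes dividing $d$, both here and in \eqref{eq:pairs}, at a cost of $o(1)$. By \eqref{eq:mertens} and partial summation, the third term above tends to $-\kappa\int_0^\infty\widehat f(u)\,du=-\kappa f(0)/2$. In the same way the left side of \eqref{eq:pairs} tends to $4\int_0^\infty u\widehat f(u)\widehat g(u)\,du=V(f,g)$.
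\end{proof}

\subsection{Sums over distinct primes}

Let $(f_i)_{i\in I}$ be a finite non-empty collection of test functions. Put $N_i=R^{\sigma_i}$ and $N=\prod_{i\in I}N_i$, and define
\[
T_I(s,\chi)\ =\ \sum_{\substack{(p_i)_{i\in I}\ \text{distinct}\\ p_i\nmid2q}}\ \prod_{i\in I}\frac{c_{f_i}(p_i)\chi(p_i)}{p_i^s}.
\]

\begin{lemma}\label{lem:pointwise}
For a real character $\chi$ modulo $r$ and $-1\le\Re s\le1/2$,
\[
T_I(s,\chi)\ \ll\ N^{1/2-\Re s}\big((1+|s|)\log^3(rX)\big)^{|I|}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:sieve}. By \eqref{eq:grh} and partial summation, the factor belonging to a block $\{i\}$ is $\ll(1+|s|)N_i^{1/2-\Re s}\log^3(rX)$. In the factor belonging to a block $B$ with $|B|\ge2$, we have $p\le N_i$ for each $i\in B$, so
\[
p^{-|B|\Re s}\ =\ p^{-|B|/2}\,p^{|B|(1/2-\Re s)}\ \le\ \frac1p\prod_{i\in B}N_i^{1/2-\Re s}.
\]
That factor is thus $\ll(\log X)\prod_{i\in B}N_i^{1/2-\Re s}$. Multiplying over the blocks gives the lemma.
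\end{proof}

\begin{lemma}\label{lem:mean}
If $\sum_{i\in I}\sigma_i<2/m$, then $\av{T_I(1/2,\chi_{8d})}\to0$.
\end{lemma}

\begin{proof}
Choose $0<\delta<1/4$ with $N\le X^{2-4\delta}$, and let $\vep=\delta/4$. The denominator of the average is $\asymp X$. The congruence condition defining $\mathcal D$ is a linear combination of real characters $\psi$ modulo $8q$. So it suffices to show that
\[
S\ :=\ \sum_{d\ge1}\mu(d)^2\psi(d)W(d/X)\,T_I(1/2,\chi_{8d})\ =\ o(X).
\]
For every non-zero integer $d$, square-free or not, $\chi_{8d}$ is a real character modulo $8|d|$. Write $\mu(d)^2=\sum_{l^2\mid d}\mu(l)$. There are $O(X^{1-\delta})$ pairs $(l,d)$ with $l>X^\delta$, and by Lemma \ref{lem:pointwise} they contribute $O(X^{1-\delta+\vep})$.

Now fix $l\le X^\delta$. Let $\psi^*$ be the primitive character inducing $\psi$, and let $q^*$ be its conductor. Using $\psi(k)=\psi^*(k)\sum_{b\mid(k,2q)}\mu(b)$ with $k=d/l^2$, we write $d=l^2be$ with $b\mid2q$. We must then bound
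\[
S_{l,b}\ :=\ \sum_{e\ge1}\psi^*(e)W(e/Y)\,T_I(1/2,\chi_{8l^2be}),\qquad Y\ =\ \frac X{l^2b}\ \gg\ 1 .
\]
Consider a tuple $(p_i)$ occurring in $T_I$, and let $v=\prod p_i$. Then $v>1$ is square-free and coprime to $2q$, and $\chi_{8l^2be}(v)=\chi_{8l^2b}(v)\left(\frac ev\right)$. The character $\psi_v(e)=\psi^*(e)\left(\frac ev\right)$ is real and primitive, of conductor $q^*v>1$. Its $L$-function is entire and has root number $1$:
\[
L(s,\psi_v)\ =\ (q^*v)^{1/2-s}G_{\mathfrak a}(s)L(1-s,\psi_v),\qquad G_{\mathfrak a}(s)\ =\ \pi^{s-1/2}\,\frac{\Gamma(\frac{1-s+\mathfrak a}2)}{\Gamma(\frac{s+\mathfrak a}2)},
\]
where $\mathfrak a\in\{0,1\}$ is given by $(-1)^{\mathfrak a}=\psi^*(-1)\left(\frac{-1}v\right)$. The Mellin transform $\widetilde W$ is entire and decays rapidly in vertical strips. Hence
\begin{equation}\label{eq:dual}
\sum_{e\ge1}\psi_v(e)W(e/Y)\ =\ \frac1{2\pi i}\int_{\Re s=-\vep}\widetilde W(s)Y^s(q^*v)^{1/2-s}G_{\mathfrak a}(s)\sum_{h\ge1}\frac{\psi^*(h)}{h^{1-s}}\Big(\frac hv\Big)\,ds .
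\end{equation}
To separate $v$ from the gamma factor, write
\[
G_{\mathfrak a}\ =\ \frac{G_0+G_1}2+\psi^*(-1)\Big(\frac{-1}v\Big)\frac{G_0-G_1}2 .
\]
On the line of integration $G_0,G_1\ll1+|s|$ and $Y^s\ll1$. Multiply \eqref{eq:dual} by $v^{-1/2}\chi_{8l^2b}(v)\prod_ic_{f_i}(p_i)$ and sum over the tuples. The powers of $v$ combine to $v^{-s}$ and the symbols combine to $\chi_{\pm8l^2bh}(v)$. By Lemma \ref{lem:pointwise},
\begin{align*}
S_{l,b}\ &\ll\ \sum_\pm\int_{\Re s=-\vep}|\widetilde W(s)|(1+|s|)\sum_{h\ge1}\frac{|T_I(s,\chi_{\pm8l^2bh})|}{h^{1+\vep}}\,|ds|\\
&\ll\ N^{1/2+\vep}X^\vep\ \le\ X^{1-2\delta+3\vep}.
\end{align*}
Summing over $l\le X^\delta$ and $b\mid2q$, we obtain $S\ll X^{1-\delta+3\vep}=X^{1-\delta/4}$.
\end{proof}

\subsection{Matching the two sides}

Apply \eqref{eq:sieve} to $T_I(1/2,\chi_{8d})$ for $d\in\mathcal D$. A block $\{i\}$ gives $P_d(f_i)$. A block $\{i,j\}$ gives $-V(f_i,f_j)+o(1)$ by \eqref{eq:pairs}, where the sign comes from $\mu(\ul F)$. A block $B$ with $|B|\ge3$ gives $o(1)$, because $\sum_p(\log p)^{|B|}p^{-|B|/2}$ converges. Comparing with \eqref{eq:wick},
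\begin{equation}\label{eq:TH}
T_I(1/2,\chi_{8d})\ =\ H_I\big((P_d(f_i))_{i\in I}\big)+o\Bigg(\sum_{\substack{J\subset I\\|J|\le|I|-2}}\ \prod_{i\in J}|P_d(f_i)|\Bigg).
\end{equation}
The next lemma controls the error term.

\begin{lemma}\label{lem:apriori}
For every test function $f$ and every integer $k\ge1$ we have $\av{P_d(f)^{2k}}\ll_k1$.
\end{lemma}

\begin{proof}
Suppose first that $\widehat f$ is supported in $|u|<1/(km)$. Use \eqref{eq:TH} and Lemma \ref{lem:mean} with $2k$ copies of $f$. By H\"older's inequality,
\[
\av{P_d(f)^{2k}}\ \ll\ 1+\av{P_d(f)^{2k-2}}\ \le\ 1+\av{P_d(f)^{2k}}^{1-1/k},
\]
so the left side is bounded.

For general $f$, choose a test function $w\ge0$ with $\int_{-1}^1w=1$ and with $\widehat w$ supported in $|u|<1/(km)$. Let $f^*(x)=\sup_{|y-x|\le1}|f(y)|$ and $\Phi=f^**w$. Then $\Phi$ is a test function covered by the first case, and $\Phi\ge|f|$. The ordinates of the zeros are real, so $|Z_d(f)|\le Z_d(\Phi)$. By \eqref{eq:explicit}, $|P_d(f)|\le|P_d(\Phi)|+O(1)$.
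\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gaussian}]
Let $\sum_{i=1}^n\sigma_i<2/m$. By Lemma \ref{lem:apriori} and H\"older's inequality, the error term in \eqref{eq:TH} has mean $o(1)$. Lemma \ref{lem:mean} then shows that $\av{H_I((P_d(f_i))_{i\in I})}\to0$ for every non-empty $I\subseteq\{1,\dots,n\}$. By Lemma \ref{lem:wick}, $\av{\prod_{i\in I}P_d(f_i)}\to\E\prod_{i\in I}\xi_i$ for all such $I$. Finally, substitute \eqref{eq:explicit} in $\av{\prod_iZ_d(f_i)}$, and use Lemma \ref{lem:apriori} again to discard the $o(1)$ terms.
\end{proof}

This completes the proof of Theorem \ref{thm:density}.

\section{Non-vanishing in degree five}\label{sec:nonvanishing}

The argument in this section involves no arithmetic, so we state it for an arbitrary family.

\begin{proposition}\label{prop:criterion}
Let $Z$ be a sequence of random counting measures on $\R$ whose mass at $0$ is always even. If the sequence is Gaussian to support $2/5$ with $\kappa=1$, then
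\[
\liminf\ \mathbb P\big(Z(\{0\})=0\big)\ >\ \frac1{86}.
\]
\end{proposition}

\begin{proof}
Let $\mathbf 1_0$ be the indicator of the event $Z(\{0\})=0$, let $\alpha$ be the lower limit in question, and pass to a subsequence along which $\E\mathbf 1_0\to\alpha$. Remove a double point from the origin whenever there is one:
\[
\nu\ :=\ Z-2(1-\mathbf 1_0)\,\delta_0 .
\]
This is a non-negative measure, and
\begin{equation}\label{eq:nu}
\nu(f)\ =\ Z(f)-2+2\cdot\mathbf 1_0\qquad\text{whenever }f(0)=1 .
\end{equation}

Let $g$ be a test function with $g(0)=1$ and with $\widehat g$ supported in $(-1/10,1/10)$. Put
\[
h(x)=g(2x),\qquad U=Z(g)-M(g),\qquad\beta=\sqrt{3\alpha}\;V(g,g).
\]
The Cauchy--Schwarz inequality, applied to $h(x)$ and $g(x)U$ with respect to $\E\int\cdot\,d\nu(x)$, gives
\begin{equation}\label{eq:CS}
\E\big[\nu(gh)U\big]\ \le\ \E\big[\nu(h^2)\big]^{1/2}\ \E\big[\nu(g^2)U^2\big]^{1/2}.
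\end{equation}
Each of the tuples
\[
(h^2),\qquad(gh,\,g),\qquad(g^2,\,g,\,g),\qquad(g,\,g,\,g,\,g)
\]
has total support less than $2/5$, and so does each of their subtuples. The corresponding moments are therefore Gaussian in the limit:
\begin{align*}
\E Z(h^2)&\to\int h^2-\tfrac12,&\E[Z(gh)U]&\to V(gh,g),&\E[Z(g^2)U^2]&\to\Big(\int g^2-\tfrac12\Big)V(g,g),\\
\E U&\to0,&\E U^2&\to V(g,g),&\E U^4&\to3V(g,g)^2.
\end{align*}
The last limit and two more applications of Cauchy--Schwarz give
\[
\E[\mathbf 1_0U^2]\ \le\ \beta+o(1),\qquad\big|\E[\mathbf 1_0U]\big|\ \le\ \sqrt{\alpha\beta}+o(1).
\]
Substituting \eqref{eq:nu} in the three terms of \eqref{eq:CS} and taking the limit, we obtain
\begin{equation}\label{eq:key}
V(gh,g)-2\sqrt{\alpha\beta}\ \le\ \Big(\int h^2-\frac52+2\alpha\Big)^{1/2}\bigg(\Big(\int g^2-\frac52\Big)V(g,g)+2\beta\bigg)^{1/2}.
\end{equation}

The number $\alpha$ does not depend on $g$, and both sides of \eqref{eq:key} depend continuously on $\widehat g\in L^2[-\frac1{10},\frac1{10}]$. We may thus let $\widehat g$ tend to the constant $5$ on that interval. Then $\widehat h$ tends to the constant $5/2$ on $[-\frac15,\frac15]$, and $\widehat{gh}=\widehat g*\widehat h$ tends to $5/2$ on $[-\frac1{10},\frac1{10}]$. Since $2\int_{-1/10}^{1/10}|u|\,du=1/50$, the limiting values are
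\[
\int h^2=\frac52,\qquad\int g^2=5,\qquad V(g,g)=\frac12,\qquad V(gh,g)=\frac14 .
\]
Now \eqref{eq:key} reads
\begin{equation}\label{eq:final}
\frac14\ \le\ \sqrt\alpha\,\Big(2\sqrt\beta+\sqrt{5/2+4\beta}\Big),\qquad\beta=\frac{\sqrt{3\alpha}}2 .
\end{equation}
If $\alpha\le1/86$, then $\beta<0.094$, so $2\sqrt\beta<0.614$ and $\sqrt{5/2+4\beta}<1.696$. As $\sqrt{86}>9.27$, the right side of \eqref{eq:final} is less than $2.31/9.27<1/4$. This contradiction shows that $\alpha>1/86$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $m=5$ is odd, $\pi$ is orthogonal. So $\kappa=1$, all the signs are $+1$, and $r_d$ is even. Propositions \ref{prop:gaussian} and \ref{prop:criterion} show that for each $\mathcal D$, each $W$ and all large $X$,
\[
\sum_{d\in\mathcal D,\ r_d=0}W(d/X)\ \ge\ \frac1{86}\sum_{d\in\mathcal D}W(d/X).
\]
The set $\mathcal D$ has a positive natural density. Taking $W\le1$ supported in $(0,1)$ with $\int W$ arbitrarily close to $1$, we see that the $d$ with $r_d=0$ have lower density at least $1/86$ in $\mathcal D$. The finitely many sets $\mathcal D$ partition the square-free $d>0$ coprime to $2q$, and the theorem follows.
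\end{proof}

\section{The limits of the $n$-level densities}\label{sec:limits}

We now prove Theorem \ref{thm:limits}. By \eqref{eq:leveltomoment} and \eqref{eq:matrixstat}, a random matrix imitates Haar measure to support $\sigma$ provided that it gives the Haar mean to every trace monomial of degree less than $\sigma$ times its size.

\subsection{Adding a lattice of eigenvalues}

Let $C$ be the cyclic permutation matrix of size $K$. Its eigenvalues are the $K$th roots of unity, so it has the eigenvalue $1$, while $\tr C^j=0$ unless $K\mid j$. We have $C\in\SO(K)$ for odd $K$, and $C\oplus C\in\USp(2K)$ for all $K$.

\begin{proof}[Proof of parts {\rm(1)} and {\rm(2)}]
Take
\begin{align*}
A&=C\oplus C\oplus B\in\USp(3K),&&K\text{ even},\quad B\text{ Haar distributed in }\USp(K);\\
A&=C\oplus C\oplus B\in\SO(3K),&&K\text{ odd},\quad B\text{ Haar distributed in }\SO(K);\\
A&=C\oplus B\in\SO(2K),&&K\text{ odd},\quad B\text{ Haar distributed in }\SO(K).
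\end{align*}
Every element of $\SO(K)$ with $K$ odd has the eigenvalue $1$. So $A$ has the eigenvalue $1$ with multiplicity at least $2$, $3$ and $2$ in the three cases. If $\tau$ has degree less than $K$, then $\tau(A)=\tau(B)$. By Lemma \ref{lem:DS}, the mean of $\tau(B)$ equals the Haar mean of $\tau$ on the larger group.
\end{proof}

\begin{proof}[Proof of part {\rm(3)}]
Let $K$ be odd and let $B$ be Haar distributed in $\SO(K)$. We first claim that $\E\tau(C\oplus B)$ equals the Haar mean of $\tau$ on $\SO(2K)$ also when $\tau$ has even degree $k<2K$. At most one factor of $\tau$ has exponent divisible by $K$, and that exponent can only be $K$. Hence $\tau(C\oplus B)$ is either $\tau(B)$ or $\tau(B)+K\tau'(B)$, where $\tau'$ has odd degree $k-K<K$. Lemma \ref{lem:DS} gives $\E\tau'(B)=0$. Since $k$ is even and $\Or(K)=\{\pm1\}\times\SO(K)$, the mean of $\tau(B)$ is the Haar mean of $\tau$ on $\Or(K)$. By Lemma \ref{lem:DS} this equals the Haar mean on $\SO(2K)$, which proves the claim.

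Now let $B_1,B_2$ be independent copies of $B$, let $\epsilon=\pm1$ be an independent uniform sign, and put
\[
A_1\ =\ \epsilon\,(C\oplus B_1),\qquad A_2\ =\ -\epsilon\,(C\oplus B_2).
\]
Both matrices lie in $\SO(2K)$, and one of them has the eigenvalue $1$. Let $\tau_1,\tau_2$ have degrees $k_1,k_2$ with $k_1+k_2<2K$. Then
\[
\E\big[\tau_1(A_1)\tau_2(A_2)\big]\ =\ (-1)^{k_2}\,\E\big[\epsilon^{k_1+k_2}\big]\ \E\tau_1(C\oplus B)\ \E\tau_2(C\oplus B).
\]
If both degrees are even, this is the product of the Haar means, by the claim. In the other cases the product of the Haar means is zero. If exactly one degree is odd, then $\E[\epsilon^{k_1+k_2}]=0$. If both are odd, then one of them is less than $K$, and the corresponding factor vanishes by Lemma \ref{lem:DS}.
\end{proof}

\subsection{Discretizing the Weyl measure}

\begin{proof}[Proof of part {\rm(4)}]
Let $d\omega=\frac2\pi\sqrt{1-x^2}\,dx$ on $[-1,1]$. Its orthonormal polynomials are the Chebyshev polynomials $U_j$, with $U_j(1)=j+1$. Suppose $A$ is Haar distributed in $\USp(2N)$, with eigenvalues $e^{\pm i\theta_1},\dots,e^{\pm i\theta_N}$. By Weyl's formula the numbers $x_i=\cos\theta_i$ have joint law
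\begin{equation}\label{eq:weyl}
\frac1{N!}\det\big(U_{j-1}(x_i)\big)_{1\le i,j\le N}^2\ \prod_{i=1}^Nd\omega(x_i).
\end{equation}
Gauss--Radau quadrature \cite[\S1.4.2]{Gau} provides a measure $\omega'$ with positive masses $w_l$ at $3N$ points $y_l\in[-1,1]$, one of which is $y_1=1$, that agrees with $\omega$ on polynomials of degree at most $6N-2$. Replace $\omega$ by $\omega'$ in \eqref{eq:weyl}. A trace monomial of degree $k\le4N$, multiplied by the squared determinant, has degree at most $k+2N-2\le6N-2$ in each $x_i$. So we obtain a probability measure that imitates Haar measure to support $2$.

The square matrix $(\sqrt{w_l}\,U_{j-1}(y_l))_{1\le l,j\le3N}$ has orthonormal columns, and hence orthonormal rows. Thus $w_1^{-1}=\sum_{j\le3N}j^2$. Under the new measure the $x_i$ are distinct, so the probability that one of them is $1$ equals the expected number that are. Expanding the determinant and using orthonormality, we find that this is
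\[
w_1\sum_{j\le N}U_{j-1}(1)^2\ =\ \frac{\sum_{j\le N}j^2}{\sum_{j\le3N}j^2}\ \longrightarrow\ \frac1{27}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The higher $n$-level densities thus give non-vanishing in a case where the one-level density gives none, and for self-dual quadratic twist families they gain exactly one degree. We close with two questions.

\subsection{How much support does non-vanishing require?}

Suppose that in Proposition \ref{prop:criterion} the support $2/5$ is replaced by $\sigma<2/5$. Take $\widehat g$ close to the constant $2/\sigma$ on $(-\sigma/4,\sigma/4)$. If $\alpha=0$, then \eqref{eq:key} becomes
\[
\frac18\ \le\ \Big(\frac1\sigma-\frac52\Big)\Big(\frac2\sigma-\frac52\Big),
\]
which fails for $\sigma=0.393$. In view of Theorem \ref{thm:limits}, the least support that forces a positive proportion of non-vanishing in every family of symmetry type $\USp$ lies between $1/3$ and $0.393$. We do not know its value. We have also made no attempt to optimize the constant $1/86$.

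\subsection{What happens at the endpoint?}

Three natural problems lie exactly on the boundaries in Theorem \ref{thm:limits}: orthogonal forms on $\GL_6$, symplectic forms on $\GL_4$ with sign $+1$, and pairs of modular forms. In each of our examples, the first moment to differ from Haar measure corresponds to prime sums of length exactly $X^2$. So a proof of non-vanishing in these cases by way of zero statistics needs information at that length or beyond. It would be interesting to know whether information at the endpoint alone is enough.

\end{document}
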